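\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\IIm}{\mathrm{Im}}

\title[Local approximation of Rokhlin crossed products]{Local approximation of Rokhlin crossed products by polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Santiago's theorem that the crossed product of an arbitrary C*-algebra by a Rokhlin action of a finite group is locally approximated by matrix algebras over hereditary subalgebras of the original algebra. The approximating embedding is given by an explicit formula: it is conjugation by the partial isometry in the polar decomposition of a single row. No sequence algebras, lifting theorems, or stable relations are needed.
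\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An action of a finite group on a unital C*-algebra has the Rokhlin property when the unit can be split into almost central projections that the group almost permutes by translation (\cite[Definition 3.1]{Izumi}). Osaka and Phillips proved that the crossed product by such an action is locally approximated by matrix algebras over corners of the algebra (\cite[Theorem 3.2]{Osaka-Phillips}). To include algebras without a unit, or without projections, Santiago worked with positive contractions. His definition reads as follows:

\begin{definition}(\cite[Definition 2]{Santiago})\label{def: Rokhlin}
An action $\alpha$ of a finite group $G$ on a C*-algebra $A$ has the \emph{Rokhlin property} if, given a finite set $S\subset A$ and $\delta>0$, one can find pairwise orthogonal positive contractions $r_g\in A$, $g\in G$, with
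\[
\|\alpha_g(r_h)-r_{gh}\|<\delta,\qquad \|r_gb-br_g\|<\delta,\qquad \Big\|\Big(\sum_{k\in G}r_k\Big)b-b\Big\|<\delta
\]
whenever $g,h\in G$ and $b\in S$. We refer to them as \emph{Rokhlin elements} for $S$ and $\delta$.
\end{definition}

The main theorem of \cite{Santiago} (Theorem 2 there) says that, for such an action, $A\rtimes_\alpha G$ is locally approximated by homomorphic images of the algebras $\M_{|G|}(\overline{aAa})$, with $a\in A_+$. The purpose of this note is to give a simpler proof of that theorem, in the same generality.

The difficulty is that the elements $u_gr_eu_h^*$, where the $u_g$ are the canonical unitaries, satisfy the relations of the cone $\M_{|G|}(\mathrm C_0(0,1])$ only approximately, while an exact *-homomorphism is required. In \cite{Santiago} the relations are first made exact in a sequence algebra. The resulting map on the cone is then lifted so that one corner stays inside $A$, which calls for a refinement of Loring's projectivity theorem (\cite[Theorem 10.2.2]{Loring}, \cite[Lemma 8 and Proposition 5]{Santiago}). Finally, the hereditary subalgebra generated by the lifted cone is identified with a matrix algebra (\cite[Lemma 7]{Santiago}). Exact matrix cones are also the basis of the tracial approximation theorems of Archey (\cite{Archey}), of Fang and Wang (\cite[Section 3]{Fang-Wang}), and of Elliott, Li, Niu, and Wang (\cite{ELNW}). Gardella (\cite{Gardella}) and Barlak and Szab\'o (\cite{Barlak-Szabo}) reach many consequences of the theorem by another route, using approximately multiplicative maps in place of approximating subalgebras.

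We do not construct a cone. We replace $r_e$ by a cut-down $a$ and consider the row $z=(u_ga)_{g\in G}$. The cut-down gives the exact inequality $z^*z\ge a^3\otimes 1$. Hence $\M_{|G|}(\overline{aAa})$ lies in the hereditary subalgebra generated by $z^*z$, which the polar decomposition of $z$ embeds in the crossed product. This replaces all three steps above and uses only textbook facts.

The individual devices are known. Cutting down to turn a norm estimate into an inequality comes from \cite[Proposition 2.2]{Rordam} and \cite[Lemma 2.2]{Kirchberg-Rordam}. Related perturbation results are \cite[Lemma 3.3]{EGLN} and \cite[Proposition 1]{Robert-Santiago}; Santiago applies the latter to the generators of the cone, one at a time. Taking the polar part of a row is the classical symmetric orthogonalization, and the matrices that we use as approximants are those of \cite{Santiago}. What we add is the observation that one cut-down and one polar decomposition, applied to the whole row, already produce the required *-homomorphism.

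Section 2 fixes notation and lists the facts that we use. The theorem is proved in Section 3 (Theorem \ref{thm: local approx}). Section 4 records the form in which it yields permanence results.

\section{Preliminary notation and results}

\subsection{Crossed products and matrices}
From now on $G$ is a finite group of order $n$ with identity $e$. Given an action $\alpha\colon G\to\Aut(A)$, the canonical unitaries $u_g$ in the multiplier algebra of $A\rtimes_\alpha G$ satisfy $u_gu_h=u_{gh}$ and $u_gbu_g^*=\alpha_g(b)$ for $b\in A$. Each element of $A\rtimes_\alpha G$ is a sum $\sum_{k\in G}b_ku_k$ with coefficients $b_k\in A$.

Rows and matrices of size $n$ are indexed by $G$, and $f_{g,h}$ are the standard matrix units of $\M_n(\C)$. An $n\times n$ operator matrix whose entries have norm at most $\delta$ has norm at most $n\delta$. We write $x\approx_\gamma y$ for $\|x-y\|\le\gamma$, and $s_+$ for the positive part of a self-adjoint element $s$.

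\subsection{Positive elements}
We need two standard facts about positive elements $s,t$ of a C*-algebra $C$.
\begin{itemize}
\item[(a)] $\overline{tCt}$ is the smallest hereditary C*-subalgebra of $C$ containing $t$ (\cite[Corollary 3.2.4]{Murphy}).
\item[(b)] $\|s-t\|\le\|s^2-t^2\|^{1/2}$.
\end{itemize}
To see (b), call the right side $\gamma$. Then $s^2\le t^2+\gamma^2\le(t+\gamma)^2$, so $s\le t+\gamma$ because the square root preserves order (\cite[Theorem 2.2.6]{Murphy}). By symmetry, $t\le s+\gamma$.

\section{Local approximation of the crossed product}
In this section we prove the approximation theorem. We first build an embedding from any positive contraction that is almost orthogonal to its translates.

\begin{lemma}\label{lem: embedding}
Let $\alpha$ be an action of $G$ on a C*-algebra $A$, let $\delta>0$, and let $r\in A$ be a positive contraction with $\|r\alpha_g(r)\|\le\delta$ for all $g\ne e$. Then there are a positive contraction $a\in A$ with $\|a-r^3\|\le n\delta$ and an injective *-homomorphism $\varphi\colon\M_n(\overline{aAa})\to A\rtimes_\alpha G$ such that
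\begin{equation}\label{eq: close}
\|\varphi(aba\otimes f_{g,h})-u_g\,aba\,u_h^*\|\le 2\sqrt{n\delta}
\end{equation}
for all $g,h\in G$ and all contractions $b\in A$.
\end{lemma}
\begin{proof}
Put $B=A\rtimes_\alpha G$ and represent its multiplier algebra faithfully on a Hilbert space $H$, so that rows over $B$ are operators from $H^n$ to $H$. Let $w$ be the row $(u_gr)_{g\in G}$. The $(g,h)$ entry of $w^*w$ is $r\alpha_{g^{-1}h}(r)u_{g^{-1}h}$, which equals $r^2$ if $g=h$ and has norm at most $\delta$ otherwise. Thus
\[
\|w^*w-r^2\otimes1\|\le n\delta,\qquad\text{and so}\qquad w^*w\ge(r^2-n\delta)\otimes1.
\]
Set
\[
c=(r^2-n\delta)_+,\qquad a=rc,\qquad z=w(c\otimes1)=(u_ga)_{g\in G}.
\]
By functional calculus, $a$ is a positive contraction in $A$, $\|a-r^3\|\le n\delta$, and $c(r^2-n\delta)c=c^3\ge a^3$. Multiplying the two estimates for $w^*w$ on both sides by $c\otimes 1$, we obtain
\begin{equation}\label{eq: z}
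\|z^*z-a^2\otimes1\|\le n\delta,\qquad z^*z\ge a^3\otimes1.
\end{equation}

Let $z=v|z|$ be the polar decomposition, where $v=(v_g)_{g\in G}\colon H^n\to H$ is a partial isometry and $v^*v|z|=|z|$. Let $D=\overline{|z|\M_n(B)|z|}$. Since $v^*v$ acts as a unit on $D$, the map $y\mapsto vyv^*$ is an injective *-homomorphism on $D$. Its range lies in $B$, because
\[
v\,|z|m|z|\,v^*=zmz^*\in B\qquad\text{for all } m\in\M_n(B).
\]
By (a), $D$ is hereditary in $\M_n(B)$ and contains $z^*z$. By \eqref{eq: z} it contains $a^3\otimes1$, hence $a\otimes1$, and hence $\M_n(\overline{aAa})$. We may therefore define
\[
\varphi\colon\M_n(\overline{aAa})\to B,\qquad\varphi(y)=vyv^*.
\]

Finally, $v_ga-u_ga$ is an entry of the row $v(a\otimes1)-z=v(a\otimes1-|z|)$, so (b) and \eqref{eq: z} give $\|v_ga-u_ga\|\le\sqrt{n\delta}$. Since $\varphi(aba\otimes f_{g,h})=(v_ga)b(v_ha)^*$ and all the factors are contractions, \eqref{eq: close} follows.
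\end{proof}

\begin{theorem}(\cite[Theorem 2]{Santiago})\label{thm: local approx}
Suppose that $\alpha$ is an action with the Rokhlin property of a finite group $G$ on an arbitrary C*-algebra $A$. Given a finite set $F\subset A\rtimes_\alpha G$ and $\epsilon>0$, there are $a\in A_+$ and an injective *-homomorphism $\varphi\colon\M_{|G|}(\overline{aAa})\to A\rtimes_\alpha G$ with $\dist(x,\IIm(\varphi))<\epsilon$ for every $x\in F$.
\end{theorem}
\begin{proof}
Let $S\subset A$ be the finite set of coefficients of the elements of $F$. After rescaling $F$ and $\epsilon$, we may assume that $S$ consists of contractions. Choose $0<\delta<1$ with $19n^3\sqrt\delta<\epsilon$, and let $(r_g)_{g\in G}$ be Rokhlin elements for $S$ and $\delta$. For $g\ne e$ we have
\[
\|r_e\alpha_g(r_e)\|=\|r_e(\alpha_g(r_e)-r_g)\|<\delta.
\]
Let $a$ and $\varphi$ be given by Lemma \ref{lem: embedding} for $r=r_e$. Then
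\begin{equation}\label{eq: a}
\alpha_g(a)\approx_{n\delta}\alpha_g(r_e)^3\approx_{3\delta}r_g^3\qquad\text{for all } g\in G.
\end{equation}

Fix $b\in S$ and $k\in G$, and note that $u_g\,a\alpha_{g^{-1}}(b)a\,u_{k^{-1}g}^*=\alpha_g(a)b\alpha_g(a)u_k$. By orthogonality, $s=\sum_gr_g$ is a contraction and $s^6=\sum_gr_g^6$. Therefore
\begin{align*}
\varphi\Big(\sum_{g\in G}a\alpha_{g^{-1}}(b)a\otimes f_{g,k^{-1}g}\Big)
&\approx_{2n\sqrt{n\delta}}\ \sum_{g\in G}\alpha_g(a)b\alpha_g(a)u_k &&\text{by \eqref{eq: close}}\\
&\approx_{2n(n+3)\delta}\ \sum_{g\in G}r_g^3br_g^3u_k &&\text{by \eqref{eq: a}}\\
&\approx_{3n\delta}\ s^6bu_k &&\text{since } br_g\approx_\delta r_gb\\
&\approx_{6\delta}\ bu_k &&\text{since } sb\approx_\delta b.
\end{align*}
The four errors add up to at most $19n^2\sqrt\delta$. Each $x\in F$ is a sum of $n$ such elements $bu_k$, so $\dist(x,\IIm(\varphi))\le19n^3\sqrt\delta<\epsilon$.
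\end{proof}

The next example explains why $r$ has to be cut down in Lemma \ref{lem: embedding}.

\begin{example}
Let $\Z_2$ act on $A=\C\oplus\C$ by exchanging the summands, and let $r=(1,\delta)$ with $0<\delta<\frac12$. The hypothesis of the lemma holds. However, $\overline{rAr}=A$, and $\M_2(A)$ does not embed in $A\rtimes\Z_2\cong\M_2(\C)$. The proof replaces $r$ by $a=(1-2\delta,0)$, and then $\varphi$ is an isomorphism.
\end{example}

\section{Application to permanence properties}
In this section we recall how Theorem \ref{thm: local approx} transfers properties from $A$ to $A\rtimes_\alpha G$. Since $\varphi$ is injective, it is enough to consider approximation by subalgebras.

\begin{corollary}
Let $\mathcal C$ be a class of C*-algebras, closed under isomorphism, such that:
\begin{itemize}
\item[(i)] $\M_m(\overline{aAa})\in\mathcal C$ whenever $A\in\mathcal C$, $a\in A_+$, and $m\in\N$;
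\item[(ii)] a C*-algebra $B$ is in $\mathcal C$ provided that, for every $\epsilon>0$, every finite subset of $B$ lies within $\epsilon$ of some C*-subalgebra of $B$ that is in $\mathcal C$.
\end{itemize}
If $A\in\mathcal C$ and $\alpha\colon G\to\Aut(A)$ has the Rokhlin property, then $A\rtimes_\alpha G\in\mathcal C$. When $A$ is separable, (ii) is needed only for separable $B$.
\end{corollary}
\begin{proof}
By (i), the subalgebras $\IIm(\varphi)$ given by Theorem \ref{thm: local approx} are in $\mathcal C$. Now apply (ii) to $B=A\rtimes_\alpha G$, which is separable if $A$ is.
\end{proof}

The permanence results listed in \cite[Theorem 3]{Santiago}, among them those for stable rank one, real rank zero, and nuclear dimension, are deduced from the approximation theorem in this way. Checking (i) and (ii) for a particular class does not involve the action, and for this we refer to \cite[Section 5]{Santiago}.

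\end{document}
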